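\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\ach}[1]{[\![#1]\!]}
\newcommand{\E}{\mathsf{E}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Row}{\mathsf{Row}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cf}{\mathrm{cf}}
\allowdisplaybreaks

\begin{document}

\title{Achievement Stit Logic:\\ Decidable without Tense, Second-Order with It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract}. We settle the decision problem for the achievement stit operator of Belnap and Perloff over branching time with instants. Without tense operators, the logic is decidable for every number of agents, even together with Chellas stit and historical necessity. This combined logic is NEXPTIME-complete for two or more agents. Once the future tense is added, the set of validities is recursively isomorphic to that of full second-order logic, already for one agent. So this propositional logic has no recursive axiomatization, and one of its formulas is valid iff the continuum hypothesis holds. It remains non-axiomatizable over the natural numbers, over the reals, and without busy choosers. We also show that Craig interpolation fails with one agent, and that the tense-free logic has Olkhovikov's restricted interpolation property iff there is exactly one agent.
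\end{quote}

\section{Introduction}

Stit theory analyses action by means of sentences `$j$ sees to it that $A$', evaluated in branching time. It began with the \emph{achievement} operator of Belnap and Perloff \cite{BP,BPX}, which says that an earlier choice of $j$ guaranteed the present truth of $A$. The \emph{Chellas} and \emph{deliberative} operators refer to a present choice instead. Our starting point is Olkhovikov's study of interpolation \cite{Olk}, which notes that later research has mostly turned to these two simpler operators.

For them the basic questions have been answered. The tense-free logic of individual agents is axiomatized and decidable \cite[Ch.~17]{BPX}, and it is NEXPTIME-complete for at least two agents \cite{BHT}. It has restricted interpolation iff there are at most three agents \cite{Olk}. Group operators lead to undecidability \cite{HS}, but the results about tense are positive. The underlying logic of branching time is decidable \cite{GS}, temporal Chellas stit has been axiomatized over Kripke models \cite{Lor}, and discrete-time versions are decidable over full trees \cite{BL} and over interpreted systems \cite{RD}.

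Much less is known about the original operator. Xu axiomatized its tense-free logic for one agent \cite{Xu95}. He also proved decidability for one agent under the `refref' equivalence, which corresponds to excluding infinitely many choices in a bounded period \cite{Xu94}. We know of no decision procedure or axiomatization for several agents. Nor do we know of one for the language with tenses, in which the theory of \cite{BPX} is formulated.

We resolve both cases. The tense-free logic is decidable for any number of agents. With the future tense it is exactly as hard as full second-order logic. Comparable hardness is known for modal logics with propositional quantifiers \cite{Fine} and for consequence over Kripke frames \cite{Tho}. Here it occurs for plain validity in a language without quantifiers. The closest result in method that we know is the $\Sigma^2_1$-completeness of HyperCTL$^*$ \cite{FKTZ}, where branches also stand for sets. That language, however, has variables for branches and a fixed discrete time. We have to force the order of time, and compare different parts of one history, using the achievement operator.

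Section~\ref{prelim} fixes the semantics. Section~\ref{positive} proves the decidability theorem, and Section~\ref{negative} the equivalence with second-order logic. Section~\ref{further} treats restricted classes of models and interpolation. Section~\ref{conclusion} lists the questions that remain.

\section{Preliminaries}\label{prelim}

Let $Ag=\{1,\dots,n\}$, where $n\geq1$. The language $\mathcal L^G_n$ is given by
$$
A ::= p\mid\bot\mid A\to A\mid\Box A\mid[j]A\mid\ach{j}A\mid GA,
$$
where $p$ is a propositional variable and $j\in Ag$. The four modalities are historical necessity, Chellas stit, achievement stit, and `it will always be that'. The language $\mathcal L_n$ omits $G$. A \emph{Chellas formula} contains neither $G$ nor any $\ach j$. We write $\Diamond$ and $F$ for the duals of $\Box$ and $G$, and set $G^+A:=A\wedge GA$ and $F^+A:=A\vee FA$.

Our models are the branching-time structures with instants of \cite{BPX}. A \emph{model} $\langle Tree,\leq,Inst,Choice,V\rangle$ has the following components.
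\begin{itemize}
\item $(Tree,\leq)$ is a non-empty partial order of \emph{moments}. Any two moments have a common lower bound, and the predecessors of each moment form a chain. The \emph{histories} are all the maximal chains, and $H_m$ is the set of histories through $m$.
\item $Inst$ partitions $Tree$ into \emph{instants}. Every instant $t$ meets every history $h$ in exactly one moment $h(t)$, and whether $h(t)\leq h(t')$ does not depend on $h$. Thus the instants are linearly ordered. The instant of $m$ is $\iota(m)$, and we put $w\up t:=\{m\geq w\mid\iota(m)=t\}$.
\item $Choice^m_j$ partitions $H_m$ into \emph{cells}, and $Choice^m_j(h)$ is the cell of $h$. Histories that share a moment later than $m$ lie in the same cell. Agents are \emph{independent}: if one cell at $m$ is selected for each agent, the selected cells have a common member. A choice with only one cell is \emph{vacuous}.
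\item $V$ assigns to each variable a set of pairs $(m,h)$ with $m\in h$.
\end{itemize}
Formulas are evaluated at such pairs. The formula $\Box A$ is true at $(m,h)$ iff $A$ is true at $(m,h')$ for all $h'\in H_m$. For $[j]A$ one takes all $h'\in Choice^m_j(h)$ instead. The formula $GA$ is true at $(m,h)$ iff $A$ is true at $(m',h)$ for all $m'>m$ on $h$. Finally, let $t=\iota(m)$. Then $\ach jA$ is true at $(m,h)$ iff there is a \emph{witness} $w<m$ such that
\begin{itemize}
\item $A$ is true at $(h'(t),h')$ for every $h'\in Choice^w_j(h)$ (the positive condition);
\item $A$ is false at $(h'(t),h')$ for some $h'\in H_w$ (the negative condition).
\end{itemize}
A formula is \emph{valid} iff it is true at all pairs of all models.

\begin{lemma}\label{witness}
Let $w$ witness $\ach jA$ at $(m,h)$, and let $t=\iota(m)$. Then the choice of $j$ at $w$ is not vacuous. If $w<w'\leq m$ and $h'\in H_{w'}$, then $A$ is true at $(h'(t),h')$, and $w$ witnesses $\ach jA$ there.
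\end{lemma}
\begin{proof}
The two conditions give $Choice^w_j(h)\neq H_w$. For the rest, note that $H_{w'}\subseteq Choice^w_j(h)$.
\end{proof}

Taking $w'=m$ shows that the truth of $\ach jA$ does not depend on the history. For history-independent formulas we speak of truth at a moment.

We shall use the theorem of \cite{BHT} that satisfiability of Chellas formulas is in NEXPTIME, and is NEXPTIME-hard for $n\geq2$. It is stated for models without instants. This makes no difference, since a Chellas formula sees only one moment, and the histories through that moment can be replaced by copies of $\omega$ that start there and are otherwise disjoint.

\section{The tense-free case}\label{positive}

This section is devoted to the following theorem.

\begin{theorem}\label{T:dec}
For every $n$, satisfiability in $\mathcal L_n$ is decidable in NEXPTIME. For $n\geq2$ it is NEXPTIME-complete.
\end{theorem}

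Fix $A_0\in\mathcal L_n$, and let $\Sigma$ be the set of subformulas of $\neg A_0$. A \emph{state} is a pair $q=(S_q,T_q)$ with $S_q\subseteq\Sigma$ and $T_q\subseteq Ag\times S_q$. It describes a moment before the instant of evaluation: $S_q$ lists what is already guaranteed for that instant, and $T_q$ lists who has seen to it.

Let $A^T$ result from $A$ by replacing each outermost subformula $\ach jB$ with $\top$ if $(j,B)\in T$, and with $\bot$ otherwise. A state $(S,T)$ is \emph{terminal} iff the Chellas formula
$$
\bigwedge_{A\in S}\Box A^T\wedge\bigwedge_{A\in\Sigma\setminus S}\neg\Box A^T
$$
is satisfiable.

\begin{definition}
Let $\sigma=(S,T)$ be a state, and put $K_j(q):=S\cup\{A\mid(j,A)\in T_q\}$. A \emph{fan over} $\sigma$ is a non-empty set $Q$ of states such that:
\begin{enumerate}
\item[(F1)] $S=\bigcap_{q\in Q}S_q$, and $T_q\cap(Ag\times S)=T$ for all $q\in Q$;
\item[(F2)] $K_j(q)=\bigcap\{S_{q'}\mid q'\in Q,\ K_j(q')=K_j(q)\}$ for all $q\in Q$ and $j\in Ag$;
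\item[(F3)] for all $q_1,\dots,q_n\in Q$ there is $q\in Q$ with $K_j(q)=K_j(q_j)$ for all $j$.
\end{enumerate}
\end{definition}

\begin{definition}
We define when $\sigma=(S,T)$ is \emph{good} by recursion on $|\Sigma\setminus S|$. An \emph{exit} of $\sigma$ is a good state $q$ with $S_q\supsetneq S$. A fan over $\sigma$ is \emph{admissible} iff each of its members is $\sigma$ or an exit. The state $\sigma$ is good iff at least one of the following holds:
\begin{enumerate}
\item[(G1)] $\sigma$ is terminal;
\item[(G2)] some fan over $\sigma$ consists of exits;
\item[(G3)] $\sigma$ has an exit $q_0$ with $T_{q_0}=T$, and for every $A\in\Sigma\setminus S$ some admissible fan contains an exit $q$ with $A\notin S_q$.
\end{enumerate}
\end{definition}

Clause (G3) covers infinite sequences of choices that leave the state unchanged. The exit $q_0$ is what can follow such a sequence.

\begin{lemma}\label{necessary}
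If $A_0$ is satisfiable, then there is a good state $(S,\emptyset)$ with $\neg A_0\notin S$.
\end{lemma}
\begin{proof}
Let $A_0$ be true at $(m_0,h_0)$, and let $t=\iota(m_0)$. We consider only moments $w$ with $\iota(w)\leq t$. Let $S(w)$ consist of the $A\in\Sigma$ such that $\Box A$ holds throughout $w\up t$. This set grows with $w$. Suppose that $A\in\Sigma$ and that $w'$ witnesses $\ach jA$ at some $m\in w\up t$. Lemma~\ref{witness} and the negative condition give
\begin{equation}\label{e1}
w'<w\iff A\in S(w).
\end{equation}
By Lemma~\ref{witness} again, the set
\begin{equation}\label{e2}
T(w):=\{(j,A)\in Ag\times S(w)\mid\ach jA\text{ is true at }m\}
\end{equation}
is therefore the same for all $m\in w\up t$. Put $\sigma(w):=(S(w),T(w))$. Since $\ach jA$ implies $\Box A$, this state is terminal when $\iota(w)=t$.

Suppose that $\iota(w)<t$. For each $h\in H_w$ choose $w_h$ with $w<w_h\leq h(t)$ and $S(w_h)$ as small as possible. Let $Q(w):=\{\sigma(w_h)\mid h\in H_w\}$.

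\emph{Claim 1}. $Q(w)$ is a fan over $\sigma(w)$.

The sets $w_h\up t$ cover $w\up t$, and together with \eqref{e2} this gives (F1). Fix $j$ and $h$, let $C=Choice^w_j(h)$, and let $K=\bigcap_{h'\in C}S(w_{h'})$. We have $H_{w_{h'}}\subseteq C$ for $h'\in C$. Hence $K$ consists of the $A\in\Sigma$ that are true at $(h'(t),h')$ for all $h'\in C$. We show that $K=K_j(\sigma(w_h))$.

Both sets include $S(w)$, so let $A\notin S(w)$. If $A\in K$, then $w$ witnesses $\ach jA$ at $h(t)$, so $(j,A)\in T(w_h)$. Conversely, let $(j,A)\in T(w_h)$, with witness $w'$ at $h(t)$. Then $w'\geq w$ by \eqref{e1}. Since $A\in S(w_h)\setminus S(w')$, the choice of $w_h$ forces $w'=w$. Thus $A\in K$.

It follows that $K_j(q)\subseteq S_q$ for all $q\in Q(w)$, and that the histories of one cell already yield the intersection required in (F2). Independence of agents gives (F3).

\emph{Claim 2}. Every $\sigma(w)$ is good.

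Let $\sigma=\sigma(w)=(S,T)$. We use induction on $|\Sigma\setminus S|$, and may assume that $\sigma$ is not terminal. Let $R=\{w'\geq w\mid S(w')=S\}$. All members of $R$ have the state $\sigma$, so none of them lies at $t$. By the induction hypothesis, the state of any other $w'\geq w$ is an exit of $\sigma$. Hence $Q(w')$ is admissible for each $w'\in R$. If $R$ has a maximal element $w'$, then $Q(w')$ verifies (G2). Assume that it has none.

Call $h\in H_w$ \emph{open} iff $h\cap R$ has no greatest element. Any history extending a maximal chain of $R$ is open. For an open $h$, choose $w^*\notin R$ with $w<w^*\leq h(t)$ and $S(w^*)$ as small as possible. Then $T(w^*)=T$. Otherwise there is $(j,A)\in T(w^*)$ with $A\notin S$. Its witness at $h(t)$ lies in $R$, by \eqref{e1} and the choice of $w^*$. Applying \eqref{e1} to a later member of $h\cap R$ gives $A\in S$, a contradiction. So $\sigma(w^*)$ can serve as $q_0$, and $\{\sigma,\sigma(w^*)\}$ is an admissible fan.

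Now let $A\in\Sigma\setminus S$, and take $h\in H_w$ such that $\Box A$ fails at $h(t)$. If $h$ is open, the fan just found contains an exit omitting $A$. If $h\cap R$ has a greatest element $w'$, then $\sigma(w'_h)\in Q(w')$ is such an exit. This proves (G3), and with it the claim.

Finally, choose $w\leq m_0$ with $S(w)$ as small as possible. Then $\neg A_0\notin S(w)$. For $A\in S(w)$ no predecessor of $m_0$ meets the negative condition, so $T(w)=\emptyset$.
\end{proof}

\begin{lemma}\label{sufficient}
If there is a good state $(S,\emptyset)$ with $\neg A_0\notin S$, then $A_0$ is satisfiable.
\end{lemma}
\begin{proof}
We use well-founded rooted trees in which every maximal chain ends in a leaf. Each inner node carries independent partitions of its immediate successors, one for each agent. Each leaf $\lambda$ carries a terminal state $(S_\lambda,T_\lambda)$. A node $w<\lambda$ \emph{secures} $(j,A)$ for $\lambda$ iff $A\in S_{\lambda'}$ for all leaves $\lambda'$ reached through the same $j$-cell at $w$ as $\lambda$, but not for all leaves above $w$.

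For each good $\sigma=(S,T)$ we construct such a tree, with levels at most $\omega\cdot|\Sigma\setminus S|$, so that:
\begin{enumerate}
\item[(a)] $S$ is the intersection of all the $S_\lambda$;
\item[(b)] $(j,A)\in T_\lambda$ iff $(j,A)\in T$ or some node secures $(j,A)$ for $\lambda$.
\end{enumerate}
We assume that trees for the exits of $\sigma$ have been constructed.

\emph{Case 1}. (G1) holds. Take a single leaf.

\emph{Case 2}. (G2) holds with a fan $Q$. Take a new root whose successors are the roots of the trees for the $q\in Q$. Partition them for $j$ by the value of $K_j(q)$. Independence is (F3), and (a) follows from (F1). By (F2), the root secures $(j,A)$ for a leaf in the tree of $q$ iff $A\in K_j(q)\setminus S$. By (F1), this means that $(j,A)\in T_q\setminus T$. Hence (b) holds.

\emph{Case 3}. (G3) holds and (G2) fails, so that every admissible fan contains $\sigma$. Take a root $\rho$ with vacuous choices, and give it one successor for each $A\in\Sigma\setminus S$. Attach to this successor, as in Case~2, the fan that (G3) provides for $A$. For the member $\sigma$ of the fan use a new copy of $\rho$, and repeat the procedure $\omega$ times. On top of each infinite branch through copies of $\rho$ put a copy of the tree for $q_0$.

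Above each copy of $\rho$ the sets $S_\lambda$ intersect in exactly $S$. The calculation of Case~2 therefore applies to each fan. In particular, a fan node secures nothing for the leaves above its $\sigma$-successor. Copies of $\rho$ secure nothing either. Since $T_{q_0}=T$, we obtain (b) for all leaves.

Now take the tree for $(S,\emptyset)$. Prolong each leaf $\lambda$, without branching, to a moment $m_\lambda$ at level $\omega^2$. Choose a moment in some model showing that $(S_\lambda,T_\lambda)$ is terminal. Attach one copy of $\omega$ above $m_\lambda$ for each history through that moment, and transfer its choices and valuation to $m_\lambda$. With the levels as instants, this is a model.

By induction on $A\in\Sigma$, the formulas $A$ and $A^{T_\lambda}$ agree on every history at every $m_\lambda$. Indeed, the induction hypothesis for $B$ says that $\Box B$ holds at $m_\lambda$ iff $B\in S_\lambda$. So the witnesses for $\ach jB$ at $m_\lambda$ are the nodes that secure $(j,B)$ for $\lambda$, and (b) applies. The other cases are immediate. By (a), some $S_\lambda$ omits $\neg A_0$, and then $A_0$ is true on some history at $m_\lambda$.
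\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dec}]
There are at most $2^{(n+1)|\Sigma|}$ states. Guess a set $\mathcal G$ of states containing some $(S,\emptyset)$ with $\neg A_0\notin S$. For each member of $\mathcal G$ guess a certificate for one of (G1)--(G3), with all exits taken from $\mathcal G$. A certificate is either an accepting computation for a Chellas formula of polynomial length, or a list of at most $|\Sigma|$ fans together with $q_0$ where needed. All of this can be checked in exponential time. If the checks succeed, then every member of $\mathcal G$ is good, by induction. Conversely, the set of all good states has such certificates. Lemmas~\ref{necessary} and~\ref{sufficient} give the upper bound. The lower bound is inherited from Chellas formulas.
\end{proof}

\section{The case with the future tense}\label{negative}

We now come to the main theorem.

\begin{theorem}\label{T:so}
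For every $n\geq1$, the set of valid formulas of $\mathcal L^G_n$ is recursively isomorphic to the set of valid sentences of full second-order logic. The same holds for the fragment whose only modalities are $\Box$, $G$ and $\ach1$.
\end{theorem}

We first put second-order logic into a convenient form. A \emph{set sentence} has the form $\varphi=Q_1X_1\dots Q_kX_k\,\psi$, where $k\geq1$, each $Q_i$ is a quantifier, and $\psi$ is a Boolean combination of atoms $X_i\subseteq X_j$ and $P(X_i,X_j,X_l)$. It is interpreted in structures $(\delta,P)$, where $\delta$ is an ordinal and $P\subseteq\delta^3$. The variables range over all subsets of $\delta$, and $P(X,Y,Z)$ means that $P$ meets $X\times Y\times Z$. The following reduction is standard.

\begin{lemma}\label{normal}
From a second-order sentence $\chi$ one can compute a set sentence that has a model with domain $\delta$ iff $\delta$ is infinite and $\chi$ has a model of size at most $|\delta|$. From a first-order sentence about $P$ one can compute a set sentence with the same models.
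\end{lemma}
\begin{proof}
Replace the function symbols of $\chi$ by relations, and quantify all its non-logical symbols existentially. State that there are at least two elements, that $P$ is the graph of an injective pairing function, and that $\chi$ holds in some non-empty subset. Relations on that subset can be replaced by sets of codes of tuples. In both parts of the lemma, eliminate individual variables in favour of singletons, which are definable from inclusion. Then state that a singleton exists, and pass to prenex form.
\end{proof}

Fix a set sentence $\varphi$ with $k$ quantifiers. We shall construct a formula that says that $\varphi$ has a model. In the intended models a history chooses the values of $X_1,\dots,X_k$ during $k$ successive periods. It then repeats these values in each of many later periods, called rows. Each row tests them against one triple of $P$. The achievement operator is used to enforce the repetition, and to ensure that the relevant instants are well ordered.

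We use the \emph{labels}
$$
\ell,\ c,\ g,\ a,\ v;\qquad r,\ b,\ e_1,e_2,e_3,\ s_0,\dots,s_k;\qquad x_i,\ u_i,\ q_i\quad(1\leq i\leq k).
$$
Each label abbreviates $\Box p$ for its own variable $p$. The labels of the middle group are called \emph{synchronous}. Moments satisfying $\ell$, $c$ and $g$ are called \emph{live}, \emph{core} and \emph{main}, respectively. A \emph{probe} is a moment satisfying $\pi:=\ell\wedge\neg c$. We abbreviate:
\begin{align*}
\Pi A&:=\Box(G\pi\to GA), &
\E A&:=\ach1\neg(c\wedge A),\\
\gamma_i&:=\Diamond Fs_i\wedge\neg\Diamond F^+s_{i-1}, &
\U(A,B)&:=\ach1\neg\big((\pi\wedge A)\vee(c\wedge B)\big).
\end{align*}
The operator $\E$ will let a probe inspect the part of the core above the point where its history left the core.

The first list of conditions describes the general shape of the tree.
\begin{align}
&(g\to c)\wedge(c\to\ell)\wedge(p\to c) &&\text{for synchronous }p\tag{B1}\\
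&(\neg p\to G\neg p)\wedge(p\to\Diamond Gp) &&\text{for }p\in\{\ell,c,g\}\tag{B2}\\
&p\wedge F\neg p\to F^+(p\wedge G\neg p) &&\text{for }p\in\{c,g\}\tag{B3}\\
&\ell\to\Diamond G\neg\ell\tag{B4}\\
&(c\to\Diamond G\pi)\wedge(\pi\to\E\top)\tag{B5}\\
&c\to\neg\E A &&\text{for every test }A\tag{B6}\\
&\pi\to\neg(\E p\wedge\E\neg p) &&\text{for synchronous }p\tag{B7}\\
&(s_i\to G\neg s_i)\wedge(s_j\to\Diamond Fs_{j+1})\wedge(s_k\to b) &&\text{for }i\leq k,\ j<k\tag{B8}\\
&s_0\wedge F(r\wedge G\neg\ell)\to F\big(F\ell\wedge G^+(F\ell\to\neg r\wedge\neg v)\big)\tag{B9}
\end{align}
The second list governs the choice and repetition of $X_i$, for $1\leq i\leq k$.
\begin{align}
&g\to\Diamond G(g\wedge(\gamma_i\to x_i))\wedge\Diamond G(g\wedge(\gamma_i\to\neg x_i))\tag{C1}\\
&g\wedge\gamma_i\to\Pi\big(\E b\to\Diamond(G(\ell\to\neg\E b)\wedge F^+(\ell\wedge q_i))\big)\tag{C2}\\
&\pi\wedge q_i\to\neg\E u_i\wedge\Box\big(G(\ell\to\neg\E b)\to G(\ell\to\E u_i)\big)\tag{C3}\\
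&(g\wedge s_{i-1}\to\Pi\E u_i)\wedge(s_i\to G\neg q_i)\tag{C4}\\
&g\wedge r\wedge\neg\Diamond Fs_k\to\U(q_i,u_i)\tag{C5}\\
&g\wedge A\to\Pi\big(q_i\to\neg\E(g\wedge\neg A)\big)\qquad\text{for }A\in\{\neg r,\ r\wedge x_i,\ r\wedge\neg x_i\}\tag{C6}
\end{align}
Well-ordering will be enforced by $W:=\Pi\E Z$, where
$$
Z:=\Box G(r\to G\neg a)\wedge\Box\big(G(\ell\wedge\neg r)\to G(\E r\to G\,\E\,\U(a,\neg v))\big).
$$
The \emph{tests} in (B6) are the finitely many $A$ such that $\E A$ or $\U(\cdot,A)$ occurs in $W$ or in a condition other than (B6). All tests are history-independent. Let $\Theta:=g\wedge s_0\wedge\Box G^+\Xi$, where $\Xi$ is the conjunction of (B1)--(B9) and (C1)--(C6).

In Lemmas~\ref{chains}--\ref{truth} we fix an arbitrary model and a moment $o$ satisfying $\Theta$. Only moments $\geq o$ are considered, except that witnesses may a priori lie below $o$. A history through $o$ is called live, core or main iff all its moments from $o$ on are so.

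\begin{lemma}\label{chains}
The live, the core and the main moments each form a downward closed set, and each such moment lies on a history of its own kind. Every live moment is the last live moment of some history. Every chain of core (main) moments lies on a core (main) history.
\end{lemma}
\begin{proof}
The first two assertions are (B2) and (B4). For the third, extend the chain to a history through $o$. If the label fails somewhere on this history, then (B3) gives a last moment on it that carries the label. This moment bounds the chain, and (B2) applies to it.
\end{proof}

\begin{lemma}\label{probes}
\begin{enumerate}
\item Every probe $z$ has a greatest core predecessor $\beta(z)$; we say that $z$ is \emph{born at} $\beta(z)$. For every core $w$, each instant after $\iota(w)$ contains a probe born at $w$. For history-independent $A$, the formula $\Pi A$ holds at $w$ iff $A$ holds at all probes born at $w$.
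\item Let $z$ be a probe at the instant $t$, and let $A$ be a test. Then $\E A$ holds at $z$ iff some core moment in $\beta(z)\up t$ satisfies $A$.
\item Let $A$ be a label and $B$ a test. If a core moment $m$ at the instant $t$ satisfies $\U(A,B)$, then there is $w<m$ such that some moment in $w\up t$ satisfies $\pi\wedge A$ and none satisfies $c\wedge B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(Part 1). By (B5), $\E\top$ has a witness $w$ at $z$. There is no core $w'$ with $w<w'\leq z$, since a core history through $w'$ would contradict Lemma~\ref{witness}. In particular, $w\geq o$. By the negative condition $w$ lies below a core moment, so it is core. Thus $w=\beta(z)$. By Lemma~\ref{chains}, the probes born at a core $w$ are exactly the later moments on histories that satisfy $G\pi$ at $w$. Such a history exists by (B5).

(Part 2). By the proof of Part 1, the histories in the cell leading to $z$ at $\beta(z)$ have no core moment at $t$. So if $c\wedge A$ holds somewhere in $\beta(z)\up t$, then $\beta(z)$ witnesses $\E A$. Conversely, let $w$ witness $\E A$ at $z$. If $w<\beta(z)$, then by Lemma~\ref{witness} the formula $\E A$ also holds at $t$ on a core history through $\beta(z)$, contrary to (B6). So $w\geq\beta(z)$, and the negative condition supplies the required moment.

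(Part 3). Let $w$ witness $\U(A,B)$ at $m$. If $c\wedge B$ held somewhere in $w\up t$, then $w$ would witness $\E B$ at $m$, contrary to (B6). The negative condition must therefore be met by $\pi\wedge A$.
\end{proof}

Apply (B7) to the probes born at $o$. It shows that all core moments at one instant agree on the synchronous labels, so we may speak of $r$-instants, $b$-instants, and so on. By (B8) there is exactly one $s_i$-instant $\hat s_i$ for each $i$, and $\iota(o)=\hat s_0<\dots<\hat s_k$. Let $C_i$ be the open interval $(\hat s_{i-1},\hat s_i)$. A core moment satisfies $\gamma_i$ iff its instant is in $C_i$.

Let $D$ be the set of $r$-instants after $\hat s_0$. Each $b$-instant $t_0\geq\hat s_k$ starts a \emph{row}, which consists of all $t\geq t_0$ such that $(t_0,t]$ contains no $b$-instant. By (B8), there is at least one row.

\begin{lemma}\label{isolated}
For every $d\in D$ and every core history $h$ there is $t\in(\hat s_0,d)$ such that $r$ and $v$ are false on $h$ throughout $[t,d)$.
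\end{lemma}
\begin{proof}
Apply (B9) at $o$ to a history whose last live moment is $h(d)$. On that history $F\ell$ holds exactly before $d$.
\end{proof}

The next lemma obtains a well-ordering by attaching increasing cardinals to its points. This idea is familiar from logics with the H\"artig quantifier \cite{HKPV}. Here the cardinals are cofinalities, and they increase because every maximal chain is a history.

\begin{lemma}\label{wellorder}
If $W$ holds at $o$, then $D$ is well ordered.
\end{lemma}
\begin{proof}
For $d\in D$, let $\cf(d)$ be the least size of a cofinal subset of the non-empty interval $(\hat s_0,d)$. It suffices to show that $\cf(d)<\cf(d')$ whenever $d<d'$ in $D$.

By Lemma~\ref{isolated}, choose $t_*\in(\hat s_0,d)$ with no $r$-instant in $[t_*,d)$. By $W$ and Lemma~\ref{probes}, some core moment $m_*$ at $t_*$ satisfies $Z$.

\emph{Claim}. Let $m\geq m_*$ be core, and let $\iota(m)<d<t$. Then there is a core $m'\geq m$ with $\iota(m')<d$ such that all core moments in $m'\up t$ satisfy $v$.

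Take a history $y$ that satisfies $G\pi$ at $m$. At $m_*$ it satisfies $G(\ell\wedge\neg r)$, and $\E r$ holds at $y(d)$. By $Z$, the formula $\E\,\U(a,\neg v)$ holds at $y(t)$. So some core moment in $m\up t$ satisfies $\U(a,\neg v)$. Let $w$ be the predecessor of this moment given by Lemma~\ref{probes}.3. If $w\leq m$, take $m'=m$. Otherwise take $m'=w$. In that case $\iota(w)<d$. Indeed, if $\iota(w)\geq d$, there is a moment satisfying $r$ above $m_*$ and below a moment satisfying $a$, contrary to $Z$. This proves the claim.

Now suppose that $\mu:=\cf(d')\leq\cf(d)$. By Lemma~\ref{isolated} there are instants between $d$ and $d'$. So we can choose $t_\xi\in(d,d')$, for $\xi<\mu$, cofinal below $d'$. We define a weakly increasing sequence of core moments $m_\xi\geq m_*$ with $\iota(m_\xi)<d$. At stage $\xi$, fewer than $\cf(d)$ moments have been chosen, so their instants have an upper bound in $[t_*,d)$. By Lemma~\ref{chains}, some core moment at that instant bounds $m_*$ and all the moments chosen so far. Apply the claim to this moment and $t_\xi$ to obtain $m_\xi$.

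A core history through all the $m_\xi$ satisfies $v$ at every $t_\xi$. This contradicts Lemma~\ref{isolated} for $d'$.
\end{proof}

\begin{lemma}\label{copy}
Let $h$ be a main history, $R$ a row, and $1\leq i\leq k$. There is an order isomorphism $f$ from $D\cap C_i$ onto $D\cap R$ such that $h(d)$ and $h(f(d))$ agree on $x_i$ for all $d\in D\cap C_i$.
\end{lemma}
\begin{proof}
Say that a core moment $w$ \emph{points to} $t\in R$ iff some probe at $t$ born at $w$ satisfies $q_i$. In this case we have:
\begin{equation}\label{e3}
\begin{split}
&c\wedge u_i\text{ holds nowhere in }w\up t,\\
&\text{but it holds somewhere in }w\up t'\text{ for each }t'>t\text{ in }R.
\end{split}
\end{equation}
Both parts follow from (C3) and Lemma~\ref{probes}.2. For the second, use a history through the probe whose last live moment is at $t'$.

Suppose that $w\leq w'$ point to $t$ and $t'$, respectively. Then $t\leq t'$, because otherwise $c\wedge u_i$ would hold somewhere in $w'\up t\subseteq w\up t$. In particular, a moment points to at most one instant of $R$.

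For $d\in C_i$, apply (C2) to a probe born at $h(d)$ that lies at the first instant of $R$. It shows that $h(d)$ points to some $f(d)\in R$. We have thus defined a weakly increasing map $f:C_i\to R$. By (C6), the moments $h(d)$ and $h(f(d))$ satisfy the same one of the formulas $\neg r$, $r\wedge x_i$ and $r\wedge\neg x_i$. Any two members of $D\cap C_i$ are separated by an instant outside $D$, by Lemma~\ref{isolated}. Hence $f$ is strictly increasing on $D\cap C_i$.

It remains to show that each $t\in D\cap R$ is a value of $f$. By (C5) and Lemma~\ref{probes}.3, there is $w<h(t)$ such that $w\up t$ contains a moment $z$ satisfying $\pi\wedge q_i$ and no moment satisfying $c\wedge u_i$. The first half of (C4) gives $w>h(\hat s_{i-1})$, and the second gives $w<h(\hat s_i)$. So $w=h(d)$ for some $d\in C_i$. By \eqref{e3}, $f(d)\geq t$. On the other hand, $\beta(z)\geq w$ points to $t$, so $f(d)\leq t$. Thus $f(d)=t$, and $d\in D$ by (C6).
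\end{proof}

Suppose now that each $D\cap C_i$ is well ordered. By Lemma~\ref{copy}, all the sets $D\cap C_i$ and $D\cap R$ have the same order type $\delta$. Let $(\xi_1,\xi_2,\xi_3)\in P$ iff there is a row $R$ such that the $\xi_l$-th member of $D\cap R$ is an $e_l$-instant for $l=1,2,3$. We call $(\delta,P)$ the structure \emph{coded at} $o$.

To translate $\varphi$, put
$$
\Row(A_1,\dots,A_p):=\Diamond F^+\Big(b\wedge G\neg b\wedge\bigwedge_{l=1}^pF^+(g\wedge r\wedge A_l)\Big).
$$
Let $\tau_k$ result from $\psi$ by replacing
\begin{align*}
X_i\subseteq X_j&\quad\text{with}\quad\neg\Row(x_i\wedge\neg x_j),\\
P(X_i,X_j,X_l)&\quad\text{with}\quad\Row(e_1\wedge x_i,\ e_2\wedge x_j,\ e_3\wedge x_l).
\end{align*}
Let $\tau_{i-1}$ be $\Diamond F(g\wedge s_i\wedge\tau_i)$ if $Q_i=\exists$, and $\Box G(g\wedge s_i\to\tau_i)$ if $Q_i=\forall$.

\begin{lemma}\label{truth}
If each $D\cap C_i$ is well ordered, then $\tau_0$ holds at $o$ iff the structure coded at $o$ satisfies $\varphi$.
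\end{lemma}
\begin{proof}
Let $m$ be main with $\iota(m)\geq\hat s_i$. Define $X_i(m)$ as the set of $\xi<\delta$ such that $x_i$ holds at the predecessor of $m$ at the $\xi$-th instant of $D\cap C_i$.

\emph{Claim 1}. At a main moment $m$ at $\hat s_k$, the formula $\tau_k$ holds iff $X_1(m),\dots,X_k(m)$ satisfy $\psi$.

Isomorphisms between well-orders are unique. So, by Lemma~\ref{copy}, a main moment $m'\geq m$ at the $\xi$-th $r$-instant of any row satisfies $x_i$ iff $\xi\in X_i(m)$. In particular, the arguments $A_l$ of $\Row$ in $\tau_k$ have the same values at these instants on all main histories through $m$. It therefore suffices to show that $\Row(A_1,\dots,A_p)$ holds at $m$ iff some row has, for each $l$, an $r$-instant at which $A_l$ holds on these histories.

From left to right, the main moments supplied by $\Row$ have only core predecessors, so $G\neg b$ places them all in one row. From right to left, follow a main history to the latest of the $p$ instants. Then take a history on which the moment reached is the last live one. By (B1), $b$ is false on it afterwards.

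\emph{Claim 2}. For every main $m$ at $\hat s_{i-1}$ and every $X\subseteq\delta$ there is a main $m'>m$ at $\hat s_i$ with $X_i(m')=X$.

Enumerate $D\cap C_i$ increasingly as $(d_\xi)_{\xi<\delta}$. We choose increasing main moments $m_\xi>m$ at the instants $d_\xi$. At stage $\xi$, take a main history $h$ through $m$ and all the earlier $m_\eta$. By Lemma~\ref{isolated}, there is $t<d_\xi$ that bounds $\hat s_{i-1}$ and all the earlier $d_\eta$. By (C1) at $h(t)$, there is a main $m_\xi>h(t)$ at $d_\xi$ that satisfies $x_i$ iff $\xi\in X$. A main history through $m$ and all the $m_\xi$ yields $m'$.

By downward induction on $i$, the two claims show that $\tau_i$ holds at a main $m$ at $\hat s_i$ iff $X_1(m),\dots,X_i(m)$ satisfy $Q_{i+1}X_{i+1}\dots Q_kX_k\,\psi$. The case $i=0$ is the lemma.
\end{proof}

We still have to show that $\Theta$ and $W$ have enough models. Let $I$ be a linear order without a greatest element, and let $\delta\geq1$. A \emph{calendar of width} $\delta$ in $I$ consists of an infinite cardinal $\kappa\geq|\delta|$ and points $\hat s_j,d^-_{j,\xi},d_{j,\xi}$, for $j<\kappa$ and $\xi<\delta$, such that:
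\begin{itemize}
\item the $\hat s_j$ increase, and the intervals $[\hat s_j,\hat s_{j+1})$ cover all $t\geq\hat s_0$;
\item $\hat s_j<d^-_{j,\xi}<d_{j,\xi}<\hat s_{j+1}$, and $d_{j,\xi}<d^-_{j,\eta}$ whenever $\xi<\eta$;
\item the points $d_{j,\xi}$ are cofinal in $[\hat s_j,\hat s_{j+1})$.
\end{itemize}
For an infinite cardinal $\delta$, the \emph{cardinal calendar} lives in the ordinal $I=\aleph_{\delta\cdot\delta}$. With ordinal arithmetic throughout, it is given by
$$
\kappa=\delta,\qquad\hat s_j=\aleph_{\delta\cdot j},\qquad d^-_{j,\xi}=\aleph_{\delta\cdot j+\xi}+1,\qquad d_{j,\xi}=\aleph_{\delta\cdot j+\xi+1}.
$$

\begin{lemma}\label{intended}
Given a calendar of width $\delta$ in $I$ and $P\subseteq\delta^3$, there is a model with instants ordered as $I$ and a moment $o$ satisfying $\Theta$, such that $D$ is the set of all $d_{j,\xi}$ and the structure coded at $o$ is $(\delta,P)$. For the cardinal calendar, $W$ also holds at $o$.
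\end{lemma}
\begin{proof}
Let $D$ and the $C_i$ be read off from the calendar.

\emph{The tree}. A moment is a pair $(t,\rho)$, where $t\in I$ and the \emph{record} $\rho$ assigns moves to the members of a well-ordered subset of $[\hat s_0,t)$. Put $(t,\rho)\leq(t',\rho')$ iff $t\leq t'$ and $\rho$ is the part of $\rho'$ before $t$. Let $o=(\hat s_0,\emptyset)$.

A moment is live iff its record does not contain the move \emph{halt}. It is core iff its record contains neither \emph{halt} nor \emph{probe}. It is main iff its record contains only the moves $0$ and $1$. Each move in a record must be permitted at the moment where it is made. The permitted moves are:
\begin{itemize}
\item \emph{halt} at live moments, \emph{probe} at core moments, and $0$, $1$, \emph{tooth} at main moments;
\item for the cardinal calendar only, \emph{open}$(d)$ at $o$, for any $d\in D$;
\item \emph{promise}$(t)$, for any $t>d$, at core moments earlier than $d$ whose record contains \emph{open}$(d)$.
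\end{itemize}
It is always possible to make no move. The union of the records along a chain has a well-ordered domain and contains only permitted moves. Its restrictions to the points before the various $t\in I$ give a chain that extends the given one. Hence every history has exactly one moment for each $t\in I$, and we take these levels as instants.

At each core moment $\geq o$, agent $1$ has two cells: the histories that make the move \emph{probe} or \emph{halt} there, and all the others. Every other choice is vacuous. Histories that share a later moment agree on the present move, so the constraints on choices hold.

\emph{The labels}. Variables receive history-independent values, and the remaining labels are false unless stated otherwise. At core moments, $r$ holds at the instants of $D$, the label $s_i$ holds at $\hat s_i$, and $b$ holds at $\hat s_j$ for $j\geq k$. Give each triple $(\xi_1,\xi_2,\xi_3)\in P$ its own index $j\geq k$, and make $e_l$ true at the core moments at $d_{j,\xi_l}$.

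At a main moment with instant in $C_i$, the label $x_i$ holds iff the record contains a move $1$ with no later move $0$. At a main moment at $d_{j,\xi}$, for $j\geq k$, it holds iff it holds at the predecessor at $d_{i-1,\xi}$.

For $t\in C_i$ and $j\geq k$, take the least $\xi$ with $t\leq d_{i-1,\xi}$. Put $f_j(t)=d_{j,\xi}$ if $t=d_{i-1,\xi}$, and $f_j(t)=d^-_{j,\xi}$ otherwise. The map $f_j$ is weakly increasing on $C_i$. Now let $w$ be a main moment at $t\in C_i$. For each $j\geq k$, make $q_i$ true at the probe at $f_j(t)$ that follows the move \emph{probe} at $w$. Make $u_i$ true at the core moments in $(f_j(t),\hat s_{j+1})$ that follow the move \emph{tooth} at $w$. In addition, make $u_i$ true at all core moments that follow a move \emph{tooth} at $\hat s_{i-1}$.

Finally, $v$ holds at a core moment at $t$ iff its record contains \emph{promise}$(t)$. The label $a$ holds at a probe at $t$ iff its last core predecessor is the first moment on its histories whose record contains \emph{promise}$(t)$.

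\emph{Conditions (B1)--(B9)}. Conditions (B1)--(B5) and (B8) are immediate. In (B5), the witness for $\E\top$ is the moment where the move \emph{probe} was made. For (B6), note that all histories which remain in the core after a moment $w$ lie in one cell at $w$. So the positive and negative conditions for $\E A$ cannot both hold at a core moment. The proof of Lemma~\ref{probes} used only (B1)--(B6). That lemma is thus available, and it gives (B7).

For (B9), observe that $[d^-_{j,\xi},d_{j,\xi})$ contains no $r$-instant. The label $v$ occurs only in the cardinal calendar, on histories that contain some \emph{open}$(d)$. On such a history it holds at no more than $|d|$ instants, all later than $d$. Every $d'>d$ in $D$ is a regular cardinal, so those of the instants that precede $d'$ are bounded below $d'$.

\emph{Conditions (C1)--(C6)}. For (C1), make the move $1$ or $0$, and no further move. For (C2), a probe at $\hat s_j$ born at $w$ can halt at $f_j(\iota(w))$. In (C3), monotonicity of $f_j$ gives $\neg\E u_i$, and the move \emph{tooth} at the birth moment gives the second conjunct. Conditions (C4) and (C6) hold by the definition of the labels.

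For (C5), let $m$ be a main moment at $t=d_{j,\xi}$, where $j\geq k$. Let $w$ be its predecessor at $d_{i-1,\xi}$. The map $f_j$ sends $\iota(w)$ to $t$, and it sends all later members of $C_i$ beyond $t$. So no history in the cell leading to $m$ at $w$ has $u_i$ or $q_i$ at $t$. The probe at $t$ born at $w$ does have $q_i$. Hence $w$ witnesses $\U(q_i,u_i)$.

The rows are the intervals $[\hat s_j,\hat s_{j+1})$ for $j\geq k$, so the coded structure is $(\delta,P)$.

\emph{The formula $W$}. Take the cardinal calendar and any $t_*>\hat s_0$. Let $d$ be the first member of $D$ after $t_*$, and let $m_*$ be the moment at $t_*$ whose only move is \emph{open}$(d)$. It suffices to verify $Z$ at $m_*$. Above $m_*$, all probes satisfying $a$ are born before $d$, because promises are made before $d$ and $d$ is a limit ordinal. This gives the first conjunct.

For the second, let $y$ satisfy $G(\ell\wedge\neg r)$ at $m_*$. Then $y$ never halts, and it makes the move \emph{probe} at some $m\geq m_*$ with $\iota(m)<d$. On $y$, the formula $\E r$ is false between $t_*$ and $d$. So it is enough to find, for each $t>d$, a core moment in $m\up t$ satisfying $\U(a,\neg v)$. Make the move \emph{promise}$(t)$ at $m$, and no further move. Let $w$ be the first moment of the resulting history whose record contains this promise. All core moments in $w\up t$ satisfy $v$. Among the probes in $w\up t$, exactly the one born at $w$ satisfies $a$. Thus $w$ is the required witness.
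\end{proof}

\begin{proof}[Proof of Theorem \ref{T:so}]
Given a second-order sentence $\chi$, take $\varphi$ from Lemma~\ref{normal}. If $\Theta\wedge W\wedge\tau_0$ is satisfiable, then $\varphi$ has a model by Lemmas~\ref{wellorder} and~\ref{truth}, and so does $\chi$. If $\chi$ has a model, then $\varphi$ has one whose domain is an infinite cardinal. Lemmas~\ref{intended} and~\ref{truth} then show that $\Theta\wedge W\wedge\tau_0$ is satisfiable. Passing to negations, we have a many-one reduction of second-order validity that uses only $\Box$, $G$ and $\ach1$.

Conversely, regard a model as a structure with one sort for moments and one for histories. A second-order sentence says that the second sort consists of exactly the maximal chains. The remaining constraints and all truth conditions are first-order. This gives the opposite reduction.

Both reductions can be made injective by conjoining a tautology that encodes the input. By Myhill's theorem, sets that are one-one reducible to each other are recursively isomorphic.
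\end{proof}

The models of Lemma~\ref{intended} have no maximal moments, no choice with more than two cells, and history-independent valuations. So Theorem~\ref{T:so} is unaffected by imposing any of these requirements. It is also unaffected by adding the past tense.

\begin{corollary}
The validities of $\mathcal L^G_n$ have no recursive axiomatization. There is a formula of $\mathcal L^G_1$ that, provably in ZFC, is valid iff the continuum hypothesis holds.
\end{corollary}
\begin{proof}
Second-order validity has both properties \cite{Sha}, and our reduction was verified in ZFC.
\end{proof}

\section{Further developments}\label{further}

The cardinal calendar is very long, and the agent makes infinitely many choices in a bounded period. One might hope to restore axiomatizability by excluding such models. The usual restrictions do not achieve this. Call an agent a \emph{busy chooser} iff her choice is non-vacuous at every moment of some infinite chain that is bounded above and below.

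\begin{theorem}\label{T:flows}
Let $n\geq1$.
\begin{enumerate}
\item Let $\mathcal C$ be a class of models without busy choosers that contains all models whose instants have order type $\omega$. The set of $\mathcal L^G_n$-formulas valid in $\mathcal C$ is not recursively enumerable.
\item Truth in second-order arithmetic is many-one reducible to $\mathcal L^G_n$-validity over models whose instants are ordered as the reals. In particular, this set of validities is not analytical.
\end{enumerate}
\end{theorem}
\begin{proof}
(Part 1). Let $\varphi$ be the set sentence for a first-order sentence $\chi$ about $P$. Suppose that $\Theta\wedge\tau_0$ holds at $o$ in a model from $\mathcal C$. Every core moment before $\hat s_k$ witnesses $\E\top$ at some probe, so agent $1$ has a non-vacuous choice there. Hence $[\hat s_0,\hat s_k)$ is finite, and $\chi$ has a finite model by Lemma~\ref{truth}.

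Conversely, each finite $\delta\geq1$ has a calendar in $\omega$, namely
$$
\kappa=\omega,\qquad\hat s_j=3\delta j,\qquad d^-_{j,\xi}=\hat s_j+3\xi+1,\qquad d_{j,\xi}=\hat s_j+3\xi+2.
$$
So $\neg(\Theta\wedge\tau_0)$ is valid in $\mathcal C$ iff $\chi$ has no finite model. By Trakhtenbrot's theorem, the set of such $\chi$ is not recursively enumerable.

(Part 2). Replace $W$ by $W':=\Box G^+(c\to\Diamond(Fc\wedge G\neg r))$. Given $\Theta$, this says that each $t\geq\hat s_0$ is followed by a non-empty interval $(t,t']$ disjoint from $D$. Over the reals this condition would fail at the infimum of a descending sequence in $D$. So $D$ is well ordered, and therefore countable.

Conversely, the reals contain a calendar of width $\omega$ whose models satisfy $W'$:
$$
\kappa=\omega,\qquad\hat s_j=j,\qquad d^-_{j,\xi}=j+1-2^{-2\xi-1},\qquad d_{j,\xi}=j+1-2^{-2\xi-2}.
$$
By Lemmas~\ref{normal}, \ref{truth} and~\ref{intended}, a second-order sentence has an at most countable model iff the corresponding formula $\Theta\wedge W'\wedge\tau_0$ is satisfiable over the reals. Finally, a sentence $\theta$ of second-order arithmetic is true iff the conjunction of $\neg\theta$ with the second-order Peano axioms has no countable model.
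\end{proof}

We return to the question studied in \cite{Olk}. An \emph{interpolant} for a valid implication $A\to B$ is a formula $C$ such that $A\to C$ and $C\to B$ are valid, each variable of $C$ occurs in both $A$ and $B$, and each agent of $C$ occurs in at least one of them. \emph{Craig interpolation} asks for an interpolant for every valid implication. \emph{Restricted interpolation} asks for one only when $A$ and $B$ share no agent. For Chellas formulas the restricted property holds iff $n\leq3$ \cite{Olk}. The achievement operator lowers this threshold to one.

\begin{theorem}\label{T:int}
In both $\mathcal L_n$ and $\mathcal L^G_n$, Craig interpolation fails for all $n\geq1$, and restricted interpolation fails for all $n\geq2$. The language $\mathcal L_1$ has restricted interpolation.
\end{theorem}
\begin{proof}
For variables $z,p,q$, let
$$
N_j(z,p,q):=\ach j\neg(z\vee q)\wedge\neg\ach j\neg q\wedge\neg\ach j\neg(z\vee p).
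$$
Suppose that this holds at $m$. Let $w$ witness the first conjunct, and let $t=\iota(m)$. Then $q$ is false at $t$ on all histories through $w$, since otherwise $w$ would witness $\ach j\neg q$. So $z$ is true at $t$ on one of them. Hence $p$ is also true at $t$ on one of them, since otherwise $w$ would witness $\ach j\neg(z\vee p)$. Any two predecessors of $m$ are comparable, so
$$
N_j(z,p,q)\to\neg N_{j'}(z',q,p)
$$
is valid, whether or not $j=j'$.

Consider a model with three instants. Its root has two successors, $w$ and $w'$. The moment $w$ has successors $m_1,\dots,m_4$, and $w'$ has one successor $m_5$. The sets of variables true at $m_1,\dots,m_5$ are $\emptyset$, $\{p\}$, $\{z\}$, $\{z,p\}$ and $\{q\}$. The only non-vacuous choice is that of $j$ at $w$, which separates $m_1,m_2$ from $m_3,m_4$. Then $N_j(z,p,q)$ holds at $m_1$. Exchanging $p$ with $q$, and replacing $z,j$ by $z',j'$, gives a second model, where $N_{j'}(z',q,p)$ holds at $m_1$.

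In each model the two cells display the same valuations of $p$ and $q$. By induction, a formula in $p$ and $q$ is therefore evaluated at the last instant by deleting $\Box$ and the Chellas operators, reading $GB$ as true, and reading all achievement formulas as false. It thus has the same value at $m_1$ in both models, and cannot be an interpolant. Take $j=j'=1$ for the first assertion, and $j=1$, $j'=2$ for the second.

For the last assertion, let $A\to B$ be valid in $\mathcal L_1$ with no shared agent. By contraposition we may assume that $\Box$ is the only modality in $B$. The \emph{profile} of a pair $(m,h)$ consists of its valuation of the shared variables and the set of all such valuations at $m$. There are finitely many profiles, each definable with $\Box$. Let $C$ be the disjunction of the profiles of pairs that satisfy $A$ in some model. Then $A\to C$ is valid.

Suppose that $C\wedge\neg B$ holds at $(m',h')$. Take a pair $(m,h)$, in some model, that has the same profile and satisfies $A$. Add a last instant to that model as follows. On top of each $y\in H_m$ put one new moment for each $y'\in H_{m'}$ such that $(m,y)$ and $(m',y')$ agree on the shared variables. On top of every other history put one new moment. The new histories inherit their cells and the values of the variables of $A$ from their old parts. At $m$, they take the values of all other variables from $(m',y')$. Tense-free formulas in the variables of $A$ keep their values at old moments. Moreover, $m$ and $m'$ now display the same valuations of the variables of $B$. So $A\wedge\neg B$ holds at $m$ on the history given by $h$ and $h'$, a contradiction.
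\end{proof}

\section{Conclusion}\label{conclusion}

The future tense separates two very different logics of achievement. Without it, everything is evaluated at one instant, and a history passes through only finitely many relevant states. For two or more agents the achievement operator then adds nothing to the complexity of Chellas stit. With it, one agent and binary choices are enough to interpret second-order logic. No effective proof system can therefore capture the validities of the tensed theory of Belnap and Perloff, and this remains so if busy choosers are excluded.

Theorem~\ref{T:dec} gives a decision procedure but no natural Hilbert system, and finding one for several agents remains open. We have also not determined the exact complexity of $\mathcal L_1$, or the exact degrees of the logics in Theorem~\ref{T:flows}. Finally, Lemmas~\ref{wellorder} and~\ref{truth} depend on every maximal chain being a history. It would be useful to know what the tensed logic becomes when only a distinguished bundle of histories is admitted.

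\end{document}
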